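\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{proof}
\usepackage{xspace}

\newcommand{\logic}{\ensuremath{\mathcal{G}}\xspace}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\lvl}{\mathrm{lvl}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Lr}{\mathcal{L}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\cut}{\textsl{cut}}
\newcommand{\cL}{\textsl{c}\mathcal{L}}
\newcommand{\defL}{\textsl{def}\mathcal{L}}
\newcommand{\defR}{\textsl{def}\mathcal{R}}
\newcommand{\IL}{\mathcal{IL}}
\newcommand{\CIR}{\mathcal{CIR}}
\newcommand{\mueq}{\stackrel{\mu}{=}}
\newcommand{\nueq}{\stackrel{\nu}{=}}
\newcommand{\frc}{\Vdash}
\newcommand{\sfrc}{\Vdash^{s}}
\newcommand{\yld}{\rightsquigarrow}
\newcommand{\Lat}{\mathbb{L}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
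\newtheorem{corollary}[definition]{Corollary}

\title{A Short Proof of Cut-Elimination for the Meta-logic $\mathcal{G}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The meta-logic \logic, on which the Abella theorem prover is based,
combines inductive and co-inductive definitions with the
$\nabla$-quantifier and nominal abstraction. Its consistency, and the
adequacy of encodings in it, rest on a cut-elimination theorem. The
existing proof of this theorem adapts a long argument that uses
parametric reducibility to show that a system of cut reductions
terminates.

This paper gives a short, self-contained proof of the theorem for the
whole logic. We define a forcing relation from cut-free provability
and interpret each defined predicate by one application of the
Knaster--Tarski theorem. The proof needs no cut reductions. It also
needs no weakening, permutation, substitution or inversion lemmas for
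derivations: the only fact it uses about cut-free provability is that
it is closed under the rules other than cut.
\end{abstract}

\section{Introduction}

In this paper we are concerned with the meta-theory of \logic, a logic
for reasoning about systems with binding that is developed in Gacek's
thesis \cite{gacek09} and in joint work with Miller and Nadathur
\cite{gmn11}. The main theorem about \logic says that every provable
sequent has a proof without the $\cut$ rule. The obstacle to proving
it is that no measure on formulas decreases when a cut is reduced.
Unfolding a definition enlarges a formula, and the induction and
co-induction rules replace a predicate by an arbitrary invariant.

The proof in \cite{gacek09,gmn11} has two layers. The lower one is the
cut-elimination proof of Tiu and Momigliano for Linc$^-$ \cite{tm12}.
It uses a multicut rule, predicate parameters and their substitution
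into derivations, a reduction for each way in which rules can meet at
a cut, and notions of normalizability and parametric reducibility for
derivations. The upper layer shows by transfinite induction how to
weaken derivations, permute their nominal constants and apply
substitutions to them. It then describes the changes that must be made
to the lower layer.

\subsection{The Contributions of this Paper}

We replace both layers by a direct argument. We define a relation
$w \frc A$, read ``$w$ forces $A$,'' between the left-hand side $w$ of
a sequent and a formula $A$. An induction on formulas shows that
\[
\text{$A$ is available at $w$} \quad\Longrightarrow\quad
w \frc A \quad\Longrightarrow\quad
\text{$w \lra A$ has a cut-free proof},
\]
where a formula is available if it can be used as though it were a
hypothesis. This induction never unfolds a definition. It works for
\emph{every} interpretation of the atoms that lies between the same
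two bounds.

That freedom is what disposes of fixed points. The permitted
interpretations of a predicate form a complete lattice. The rules
$\defL$ and $\defR$ ensure that the body of its definition maps this
lattice to itself, so we can take a least or greatest fixed point
there. The rule $\IL$ puts an invariant above the lower bound, and
$\CIR$ puts a co-invariant below the upper bound. This is all that is
needed to compare them with the fixed point, however complex they may
be. It follows that every rule, $\cut$ included, is sound for forcing,
and the two implications above then yield the theorem.

The argument consists of two inductions on formulas and one on
derivations, and the only substantial result it cites is the
Knaster--Tarski theorem. It draws on known ideas. The overall plan is
that of Maehara \cite{maehara91} and Okada \cite{okada02}, the form of
the forcing relation is due to Ilik \cite{ilik13}, and Baelde
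\cite{baelde12} has interpreted fixed points in a lattice of
reducibility candidates. What we add is a combination of these ideas
that covers nominal constants, nominal abstraction and (co-)induction
without ever transforming a derivation.

\subsection{Overview of the Paper}

Section~\ref{sec:logic} presents \logic and some facts about
substitution into formulas. Section~\ref{sec:forcing} defines forcing
and relates it to cut-free provability. Section~\ref{sec:fixed}
interprets definitions, and Section~\ref{sec:cut} proves
cut-elimination and consistency. We compare the proof with earlier
work in Section~\ref{sec:related} and conclude in
Section~\ref{sec:conclusion}.

\section{The Meta-logic \logic}
\label{sec:logic}

In this section we recall the logic of \cite[Chapter 3]{gacek09}. We
describe its syntax and its rules, and then check that substitution
commutes with the ways in which the rules take formulas apart.

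\subsection{Terms, Formulas, and Substitutions}

Terms are simply typed $\lambda$-terms, identified up to
$\alpha\beta\eta$-conversion and considered in normal form. Formulas
are the terms of type $o$. The logic is predicative: $o$ does not
occur in the types of variables or nominal constants, nor in the
argument types of non-logical constants or of the predicate symbol
$\unrhd$ (cf.\ \cite[Section 2]{gmn11}). Formulas are therefore given
by the grammar
\[
A ::= p\,\vec t \mid s \unrhd t \mid \top \mid \bot \mid A \land A \mid
A \lor A \mid A \supset A \mid \forall x.A \mid \exists x.A \mid
\nabla x.A .
\]
The \emph{size} of a formula is the number of binary connectives and
quantifiers in it. Substituting terms for variables does not change
the size.

There are infinitely many \emph{nominal constants} at each type at
which $\nabla$ is permitted. The set of those occurring in $t$ is
$\supp(t)$. We use $\pi$ for finite, type-preserving permutations of
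nominal constants, and we write $A \approx A'$ if $A = \pi.A'$ for
some $\pi$. The \emph{nominal abstraction} $s \unrhd t$ \emph{holds}
if $s = \lambda c_1\ldots\lambda c_n.t$ for some distinct nominal
constants $c_1,\ldots,c_n$. Here $n \geq 0$ is determined by the
types, and $\lambda c$ turns the constant $c$ into a bound variable.

A \emph{signature} $\Sigma$ is a finite set of variables. A term is
\emph{over} $\Sigma$ if its free variables are in $\Sigma$; it may
contain any nominal constants. A term is \emph{pure} if it has neither
free variables nor nominal constants.

For a substitution $\theta$, we write $\supp(\theta)$ for the set of
nominal constants in its range, and $\pi.\theta$ for the result of
applying $\pi$ to its range. The signature $\Sigma\theta$ is obtained
from $\Sigma$ by deleting the domain of $\theta$ and adding the free
variables of its range. We write $\theta : \Sigma \to \Sigma'$ if
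$\Sigma\theta \subseteq \Sigma'$, and $\epsilon$ for the identity
substitution. Ordinary application of $\theta$ is written $A[\theta]$.
The \emph{nominal capture avoiding} application, which we write simply
as $A\theta$, is $(\pi.A)[\theta]$ for any $\pi$ that makes
$\supp(\pi.A)$ disjoint from $\supp(\theta)$. We call every formula
that is related to such a result by $\approx$ a \emph{value} of
$A\theta$.

\subsection{Definitions and Proof Rules}

A \emph{definition} is a finite set of clauses, at most one for each
predicate. A clause has the form
$\forall\vec x.\ p\,\vec x \triangleq B\,p\,\vec x$, where $B$ is pure
and does not contain $p$. It may be marked as inductive ($\mueq$) or
co-inductive ($\nueq$). Whenever we discuss a defined predicate $p$,
the letter $B$ denotes the body of its clause.

Each predicate has a natural number $\lvl(p)$ as its level. This is
extended to formulas by giving $p\,\vec t$ the level of $p$, giving
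$\top$, $\bot$ and $s \unrhd t$ level $0$, ignoring quantifiers,
taking maxima at $\land$ and $\lor$, and putting
$\lvl(A \supset D) = \max(\lvl(A)+1,\lvl(D))$. Every clause must
satisfy $\lvl(B\,p\,\vec x) \leq \lvl(p)$ and
$\lvl(B\,(\lambda\vec x.\top)\,\vec x) < \lvl(p)$. Call an occurrence
\emph{positive} or \emph{negative} according as it lies in the
antecedents of an even or an odd number of implications. We shall use
only the following consequence of the two inequalities.
\begin{quote}
(S)\quad In $B\,p\,\vec x$, all occurrences of $p$ are positive, and
all other predicates have levels below $\lvl(p)$.
\end{quote}

A sequent has the form $\Sigma : \Gamma \lra C$, where $\Gamma$ is a
finite multiset of hypotheses and all formulas are over $\Sigma$. We
call its left-hand side $w = (\Sigma : \Gamma)$ a \emph{world}. We
write $\Sigma_w$ for the signature of $w$ and say ``over $w$'' for
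``over $\Sigma_w$.'' The worlds $w,A$ and $w,h$ result from adding a
hypothesis $A$ and a variable $h \notin \Sigma_w$, respectively.

\begin{figure}[t]
\small
\[
\infer[id]{w,A \lra A'}{A \approx A'} \qquad
\infer[\cut]{\Sigma:\Gamma,\Delta \lra C}
  {\Sigma:\Gamma \lra A & \Sigma:A,\Delta \lra C} \qquad
\infer[\cL]{w,A \lra C}{w,A,A \lra C}
\]
\[
\infer[\bot\Lr]{w,\bot \lra C}{} \qquad
\infer[{\lor}\Lr]{w,A_1 \lor A_2 \lra C}{w,A_1 \lra C & w,A_2 \lra C}
\qquad
\infer[{\lor}\Rr]{w \lra A_1 \lor A_2}{w \lra A_i}
\]
\[
\infer[\top\Rr]{w \lra \top}{} \qquad
\infer[{\land}\Lr]{w,A_1 \land A_2 \lra C}{w,A_i \lra C} \qquad
\infer[{\land}\Rr]{w \lra A_1 \land A_2}{w \lra A_1 & w \lra A_2}
\]
\[
\infer[{\supset}\Lr]{w,A \supset D \lra C}{w \lra A & w,D \lra C} \qquad
\infer[{\supset}\Rr]{w \lra A \supset D}{w,A \lra D}
\]
\[
\infer[\forall\Lr]{w,\forall x.A \lra C}{w,A[t/x] \lra C} \qquad
\infer[\exists\Lr]{w,\exists x.A \lra C}{w,h,A[h\,\vec c/x] \lra C}
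\qquad
\infer[\nabla\Lr]{w,\nabla x.A \lra C}{w,A[a/x] \lra C}
\]
\[
\infer[\forall\Rr]{w \lra \forall x.A}{w,h \lra A[h\,\vec c/x]} \qquad
\infer[\exists\Rr]{w \lra \exists x.A}{w \lra A[t/x]} \qquad
\infer[\nabla\Rr]{w \lra \nabla x.A}{w \lra A[a/x]}
\]
\[
\infer[{\unrhd}\Lr]{\Sigma:\Gamma,s \unrhd t \lra C}
  {\{\Sigma\theta:\Gamma\theta \lra C\theta \mid
    (s \unrhd t)\theta \text{ holds}\}_\theta} \qquad
\infer[{\unrhd}\Rr]{w \lra s \unrhd t}{s \unrhd t \text{ holds}}
\]
\[
\infer[\defL]{w,p\,\vec t \lra C}{w,B\,p\,\vec t \lra C} \qquad
\infer[\defR]{w \lra p\,\vec t}{w \lra B\,p\,\vec t}
\]
\[
\infer[\IL]{w,p\,\vec t \lra C}
  {\vec x : B\,S\,\vec x \lra S\,\vec x & w,S\,\vec t \lra C} \qquad
\infer[\CIR]{w \lra p\,\vec t}
  {w \lra S\,\vec t & \vec x : S\,\vec x \lra B\,S\,\vec x}
\]
\caption{The rules of \logic. In the quantifier rules, $t$ is a term
over $w$, $\vec c$ lists $\supp(A)$, and $a$ is a nominal constant not
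in $\supp(A)$. The predicate $p$ is inductive in $\IL$ and
co-inductive in $\CIR$, and $S$ is any pure term of the type of $p$.}
\label{fig:rules}
\end{figure}

The rules are shown in Figure~\ref{fig:rules}. Derivations are
well-founded trees, which may branch infinitely at ${\unrhd}\Lr$. It
will not matter which values are chosen in the premises of that rule.
We fix a definition for the rest of the paper, and we write
$w \vdash C$ to mean that $w \lra C$ has a derivation \emph{without}
$\cut$.

\subsection{Some Properties of Substitutions}

The two lemmas below concern formulas only. They rest on the
observation that capture can be avoided by renaming the substitution
rather than the formula.

\begin{lemma}
\label{lem:comp}
The values of $A\theta$ form a single $\approx$-class, which is
unchanged when $A$ or $\theta$ is permuted. Given
$\theta : \Sigma \to \Sigma'$ and $\rho : \Sigma' \to \Sigma''$, there
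is a substitution $\theta\rho : \Sigma \to \Sigma''$ such that
$A(\theta\rho) \approx (A\theta)\rho$ for all $A$ over $\Sigma$.
\end{lemma}
\begin{proof}
Let $A_2 = \pi.A_1$ and $\theta_2 = \pi'.\theta_1$, where
$\supp(A_i) \cap \supp(\theta_i) = \emptyset$ for $i = 1,2$. The
finite map that is $\pi$ on $\supp(A_1)$ and $\pi'$ on
$\supp(\theta_1)$ is injective. It therefore extends to a permutation,
and this permutation takes $A_1[\theta_1]$ to $A_2[\theta_2]$. The
first claim follows.

For the second, rename $\theta$ so that its support is disjoint from
that of $\rho$. Let $\theta\rho$ send each $x \in \Sigma$ to
$x[\theta][\rho]$ and fix all other variables. If $A$ is renamed away
from both supports, then $A[\theta][\rho]$ is a value of both
$A(\theta\rho)$ and $(A\theta)\rho$.
\end{proof}

\begin{lemma}
\label{lem:syntax}
Let $\theta : \Sigma \to \Sigma'$. The following hold for formulas
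over $\Sigma$.
\begin{enumerate}
\item If $\circ$ is a binary connective, each value of
$(A \circ D)\theta$ has the form $A' \circ D'$ with
$A' \approx A\theta$ and $D' \approx D\theta$.
\item If $Q$ is a quantifier, each value of $(Qx.A)\theta$ has the
form $Qx.A'$. For each $t$ over $\Sigma$ there is a $t'$ over
$\Sigma'$ with $A'[t'/x] \approx (A[t/x])\theta$. If $t$ is a nominal
constant not in $\supp(A)$, then $t'$ can be taken to be one not in
$\supp(A')$.
\item With $A'$ as in (2), let $h \notin \Sigma$ and let $\vec c$ list
$\supp(A)$. For each $t'$ over $\Sigma'$ there is a
$\sigma : \Sigma,h \to \Sigma'$ such that
$(A[h\,\vec c/x])\sigma \approx A'[t'/x]$, and
$D\sigma \approx D\theta$ for all $D$ over $\Sigma$.
\item Each value of $(p\,\vec t\,)\theta$ has the form $p\,\vec r$,
where $R\,\vec r \approx (R\,\vec t\,)\theta$ for every pure $R$ of
the type of $p$.
\item If $s \unrhd t$ holds, then so does each value of
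$(s \unrhd t)\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:comp} we may assume that $\supp(\theta)$ avoids any
given finite set. Let it avoid the support of the formula $E$ to which
it is applied and, in (2), that of $t$. The values of $E\theta$ are
then the formulas $\pi.(E[\theta])$. Ordinary substitutions and
permutations commute with connectives and quantifiers and fix pure
terms. This gives (1) and (4), and it gives (2) with
$t' = \pi.(t[\theta])$.

For (3), we have $A' = \pi.(A[\theta])$. Let $\sigma$ agree with
$\theta$ on $\Sigma$, send $h$ to $\lambda\vec c.(\pi^{-1}.t')$, and
fix all other variables. None of $\vec c$ is in $\supp(\sigma)$, so
$A[\theta][\pi^{-1}.t'/x]$ is a value of $(A[h\,\vec c/x])\sigma$, and
$\pi$ takes this value to $A'[t'/x]$. If $D$ is over $\Sigma$ and is
renamed away from $\sigma$ and $\theta$, then $D[\sigma] = D[\theta]$.

For (5), let $s = \lambda\vec c.t$ and let $\supp(\theta)$ avoid
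$\vec c$ as well. Then $s[\theta] = \lambda\vec c.(t[\theta])$, and so
$\pi.(s[\theta]) = \lambda(\pi.\vec c\,).\,\pi.(t[\theta])$.
\end{proof}

From now on, \emph{a judgment that mentions $A\theta$ is asserted of
all its values}. For example, $v,A\theta \vdash C$ means that
$v,A' \vdash C$ for every value $A'$ of $A\theta$. Because of this
convention we shall not need to know that $\vdash$ respects $\approx$.

\section{A Forcing Relation Based on Cut-free Provability}
\label{sec:forcing}

In this section we define forcing relative to an interpretation of the
atoms and prove the two implications stated in the introduction. We
begin with the bounds that an interpretation must respect.

\subsection{Extensions and Available Formulas}

\begin{definition}
An \emph{extension} $\theta : w \to v$ is a substitution
$\theta : \Sigma_w \to \Sigma_v$ such that, for each hypothesis $A$ of
$w$, some value of $A\theta$ is a hypothesis of $v$. A set of pairs
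$(w,A)$, with $A$ over $w$, is \emph{persistent} if it contains
$(v,A\theta)$ whenever it contains $(w,A)$ and $\theta : w \to v$. A
formula $A$ over $w$ is \emph{available} at $w$ if, for all
$\theta : w \to v$ and all $C$ over $v$,
\[
v,A\theta \vdash C \quad\text{implies}\quad v \vdash C .
\]
\end{definition}

Extensions compose by Lemma~\ref{lem:comp}. The identity $\epsilon$ is
an extension from $w$ to itself and to any world obtained by adding
variables and hypotheses. In particular, persistent sets are closed
under $\approx$.

\begin{lemma}
\label{lem:avail}
\mbox{}
\begin{enumerate}
\item Availability is persistent, and each hypothesis of $w$ is
available at $w$. If $A$ is available at $w$, then $w \vdash A$.
\item If $A_1 \land A_2$, $\forall x.A$, $\nabla x.A$ or a defined
atom $p\,\vec t$ is available at $w$, then so is, respectively, each
$A_i$, each $A[t/x]$ with $t$ over $w$, each $A[a/x]$ with
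$a \notin \supp(A)$, or $B\,p\,\vec t$.
\item Let $p$ be inductive, let $S$ be pure, and suppose that
$\vec x : B\,S\,\vec x \vdash S\,\vec x$. If $p\,\vec t$ is available
at $w$, then so is $S\,\vec t$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), persistence holds because extensions compose. The second claim
follows from $\cL$. The third follows from $id$ on taking
$\theta = \epsilon$ and $C = A$.

In (2) and (3), let $E$ be the formula known to be available and $D$
the one claimed to be. Suppose that $\theta : w \to v$ and
$v,D\theta \vdash C$. By Lemma~\ref{lem:syntax}(1,2,4), for each value
$E'$ of $E\theta$ one of the rules ${\land}\Lr$, $\forall\Lr$,
$\nabla\Lr$, $\defL$ and $\IL$ derives $v,E' \lra C$ from
$v,D' \lra C$ for some value $D'$ of $D\theta$. The additional premise
of $\IL$ is given. Thus $v,E\theta \vdash C$, and so $v \vdash C$.
\end{proof}

\begin{definition}
For a predicate $p$, let $\Lat_p$ consist of the persistent sets $X$
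of pairs $(w,p\,\vec t\,)$ such that, for all $w$ and all $\vec t$
over $w$,
\[
\text{$p\,\vec t$ is available at $w$} \quad\Longrightarrow\quad
(w,p\,\vec t\,) \in X \quad\Longrightarrow\quad w \vdash p\,\vec t .
\]
An \emph{interpretation} $M$ assigns a set $M_p \in \Lat_p$ to each
predicate $p$.
\end{definition}

By Lemma~\ref{lem:avail}(1), the pairs $(w,p\,\vec t\,)$ with
$p\,\vec t$ available at $w$ form a least element of $\Lat_p$. Since
$\Lat_p$ is also closed under non-empty unions, it is a complete
lattice under inclusion.

\subsection{The Forcing Relation}

We define three relations together. \emph{Strong forcing}, $w \sfrc A$,
follows the clauses of Kripke semantics. The relation $A \yld_w C$
says that $C$ becomes provable wherever $A$ becomes strongly forced.
\emph{Forcing}, $w \frc A$, says that every such $C$ is provable
already.

\begin{definition}
\label{def:forcing}
Let $M$ be an interpretation. For formulas over $w$, we stipulate that
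$w \sfrc \top$ always holds, that $w \sfrc \bot$ never holds, and that
\[
\begin{array}{l@{\quad\text{iff}\quad}l}
w \sfrc p\,\vec t & (w,p\,\vec t\,) \in M_p \\[2pt]
w \sfrc s \unrhd t & s \unrhd t \text{ holds} \\[2pt]
w \sfrc A \land D & w \frc A \text{ and } w \frc D \\[2pt]
w \sfrc A \lor D & w \frc A \text{ or } w \frc D \\[2pt]
w \sfrc A \supset D &
  v \frc A\theta \text{ implies } v \frc D\theta
  \text{, for all } \theta : w \to v \\[2pt]
w \sfrc \nabla x.A &
  w \frc A[a/x] \text{ for a nominal constant } a \notin \supp(A) \\[2pt]
w \sfrc \exists x.A &
  w \frc A[t/x] \text{ for some $t$ over $w$} \\[2pt]
w \sfrc \forall x.A &
  \begin{array}[t]{@{}l}
  v \frc A'[t/x] \text{ for all $\theta : w \to v$, all $t$ over $v$,}\\
  \text{and all values $\forall x.A'$ of $(\forall x.A)\theta$,}
  \end{array}
\end{array}
\]
where
\[
\begin{array}{l@{\quad\text{iff}\quad}l}
A \yld_w C &
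  v \sfrc A\theta \text{ implies } v \vdash C\theta
  \text{, for all } \theta : w \to v \\[2pt]
w \frc A &
  A\theta \yld_v C \text{ implies } v \vdash C
  \text{, for all $\theta : w \to v$ and all $C$ over $v$.}
\end{array}
\]
We write $\sfrc_M$ and $\frc_M$ when the interpretation must be shown.
\end{definition}

This is a recursion on size. Strong forcing at size $n$ refers to
forcing at smaller sizes, and the other two relations at size $n$
refer to strong forcing at size $n$. The arbitrary formula $C$ occurs
only under $\vdash$. The last two clauses depend on $A$ only through
its values, so $\frc$ respects $\approx$. Hence the choice of $a$ in
the clause for $\nabla$ is immaterial. Likewise, in the clause for
$\forall$ it is enough to consider one value for each $\theta$, since
$(\pi.A')[t/x] \approx A'[\pi^{-1}.t/x]$.

\begin{lemma}
\label{lem:forcing}
Let $M$ and $N$ be interpretations.
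\begin{enumerate}
\item Forcing and strong forcing are persistent. If $A \yld_w C$ and
$\theta : w \to v$, then $A\theta \yld_v C\theta$.
\item If $w \sfrc A$, then $w \frc A$.
\item Suppose that $w \frc_M A$, and that $v \sfrc_M A\theta$ implies
$v \frc_N D\theta$ for all $\theta : w \to v$. Then $w \frc_N D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The claims about $\frc$ and $\yld$, and about $\sfrc$ at $\supset$
and $\forall$, hold because extensions compose. For $\sfrc$ at
$\land$, $\lor$, $\nabla$ and $\exists$, use the persistence of $\frc$
and Lemma~\ref{lem:syntax}(1,2). At $\unrhd$ use
Lemma~\ref{lem:syntax}(5), and at $p\,\vec t$ use the persistence of
$M_p$. The cases of $\top$ and $\bot$ are trivial.

(2) Let $\theta : w \to v$ and $A\theta \yld_v C$. By (1) we have
$v \sfrc A\theta$, so the extension $\epsilon : v \to v$ gives
$v \vdash C$.

(3) Let $\theta : w \to v$ and suppose that $D\theta \yld_v C$ under
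$N$. If $\rho : v \to u$ and $u \sfrc_M A\theta\rho$, then
$u \frc_N D\theta\rho$ by assumption. By (1) we also have
$D\theta\rho \yld_u C\rho$ under $N$, so $u \vdash C\rho$. This shows
that $A\theta \yld_v C$ under $M$. Since $w \frc_M A$, we obtain
$v \vdash C$.
\end{proof}

\subsection{Relating Forcing to Provability}

\begin{lemma}
\label{lem:bounds}
The following hold under every interpretation.
\begin{enumerate}
\item[(a)] If $w \frc E$, then $w \vdash E$.
\item[(b)] If $E$ is available at $w$, then $w \frc E$. In particular,
a world forces its hypotheses.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove both claims, for all worlds, by induction on the size of $E$.

(a) It suffices to show that $w \sfrc E$ implies $w \vdash E$ for all
$w$ and all $E$ of the given size. For then $E \yld_w E$, and
$w \frc E$ gives $w \vdash E$.
\begin{itemize}
\item For $p\,\vec t$ we use $M_p \in \Lat_p$. For $\top$ and $\unrhd$
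we use the right rule, and for $\bot$ there is nothing to show.
\item For $\land$, $\lor$, $\nabla$ and $\exists$, we apply (a) to the
forced components and then use the right rule.
\item Let $w \sfrc A \supset D$. The world $w,A$ forces $A$ by (b), so
it forces $D$. Then $w,A \vdash D$ by (a), and ${\supset}\Rr$ applies.
\item Let $w \sfrc \forall x.A$ and let $\vec c$ list $\supp(A)$. Then
$w,h \frc A[h\,\vec c/x]$, and we conclude by (a) and $\forall\Rr$.
\end{itemize}

(b) Let $E$ be available at $w$. In the following cases we show that
$w \sfrc E$, which is enough by Lemma~\ref{lem:forcing}(2).
\begin{itemize}
\item For $p\,\vec t$ we use $M_p \in \Lat_p$, and $\top$ is trivial.
\item For $\land$, $\nabla$ and $\forall$, each component that has to
be forced is available at the world in question by
Lemma~\ref{lem:avail}(1,2), so (b) applies to it.
\item Let $E$ be $A \supset D$, and suppose that $\theta : w \to v$
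and $v \frc A\theta$. By (b) it suffices to show that $D\theta$ is
available at $v$. So let $\rho : v \to u$ and
$u,D\theta\rho \vdash C$. Persistence and (a) give
$u \vdash A\theta\rho$. Then $u,E\theta\rho \vdash C$ by
Lemma~\ref{lem:syntax}(1) and ${\supset}\Lr$, and $u \vdash C$ because
$E$ is available.
\end{itemize}
In the remaining cases we show, for all $w$, all $C$ and all $E$ of
the given form and size, that $E \yld_w C$ implies $w,E \vdash C$.
This is enough: if $E$ is available at $w$ and $\theta : w \to v$,
then $E\theta \yld_v C$ gives $v,E\theta \vdash C$ and hence
$v \vdash C$. So assume that $E \yld_w C$.
\begin{itemize}
\item If $E$ is $\bot$, we use $\bot\Lr$.
\item Let $E$ be $A_1 \lor A_2$. By (b), each world $w,A_i$ strongly
forces $E$. So $w,A_i \vdash C$ for $i = 1,2$, and ${\lor}\Lr$ applies.
\item Let $E$ be $\exists x.A$ and let $\vec c$ list $\supp(A)$. By
(b), the world $w,h,A[h\,\vec c/x]$ strongly forces $E$. So it proves
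$C$, and $\exists\Lr$ applies.
\item Let $E$ be $s \unrhd t$ and let $w$ be $\Sigma : \Gamma$. Each
premise of ${\unrhd}\Lr$ has a left-hand side
$v = (\Sigma\theta : \Gamma\theta)$ such that $E\theta$ holds. Then
$\theta : w \to v$ and $v \sfrc E\theta$, so $v \vdash C\theta$. Thus
${\unrhd}\Lr$ applies. \qedhere
\end{itemize}
\end{proof}

\begin{definition}
The sequent $\Sigma : \Gamma \lra C$ is \emph{valid} under an
interpretation if $v \frc \Gamma\theta$ implies $v \frc C\theta$ for
every world $v$ and every $\theta : \Sigma \to \Sigma_v$. Here
$v \frc \Gamma\theta$ means that $v \frc A\theta$ for each
$A \in \Gamma$.
\end{definition}

\begin{corollary}
\label{cor:complete}
If $w \lra C$ is valid under some interpretation, then $w \vdash C$.
\end{corollary}
\begin{proof}
Take $v = w$ and $\theta = \epsilon$, and use both parts of
Lemma~\ref{lem:bounds}.
\end{proof}

\section{Interpreting Definitions, Induction, and Co-induction}
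\label{sec:fixed}

So far the interpretation has been arbitrary. We now choose one that
respects the definition. A single lemma gives both the monotonicity
needed to construct it and the means of comparing a predicate with an
invariant.

\begin{lemma}
\label{lem:replace}
Let $p$ be a defined predicate, let $M$ and $N$ be interpretations
that agree on the predicates of level below $\lvl(p)$, and let $R$ and
$S$ be pure terms of the type of $p$. Suppose that
$w \frc_M R\,\vec t$ implies $w \frc_N S\,\vec t$ for all $w$ and
$\vec t$. Then $w \frc_M B\,R\,\vec t$ implies
$w \frc_N B\,S\,\vec t$ for all $w$ and $\vec t$.
\end{lemma}
\begin{proof}
Let $E$ range over formulas whose predicates, apart from $p$, have
levels below $\lvl(p)$. Write $E^R$ for the result of replacing $p$ by
$R$ in $E$. We show by induction on the size of $E$ that, for all $w$,
\begin{itemize}
\item[$(+)$] if $p$ has no negative occurrence in $E$, then
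$w \frc_M E^R$ implies $w \frc_N E^S$;
\item[$(-)$] if $p$ has no positive occurrence in $E$, then
$w \frc_N E^S$ implies $w \frc_M E^R$.
\end{itemize}
By (S), the lemma is the instance of $(+)$ with $E = B\,p\,\vec t$.

If $E$ is $p\,\vec t$, then $(+)$ is our assumption and $(-)$ is
vacuous. Otherwise $E$, $E^R$ and $E^S$ have the same outermost
symbol. A value $D$ of $E\theta$ has the same logical structure as
$E$. Since $R$ and $S$ are pure, $D^R$ and $D^S$ are values of
$E^R\theta$ and $E^S\theta$. By Lemma~\ref{lem:forcing}(2,3) it
therefore suffices to prove $(+)$ and $(-)$ with $\sfrc$ on both
sides, for all such $E$ of the given size.

For $\top$, $\bot$, $\unrhd$ and atoms with a predicate other than
$p$, the two sides say the same thing. In the other cases we apply the
induction hypothesis to each component in the clause for $\sfrc$,
choosing $a \notin \supp(E)$ in the case of $\nabla$. We use the claim
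of the opposite sign for the antecedent of an implication, and the
claim of the same sign for every other component.
\end{proof}

Let $p$ be a defined predicate and $M$ an interpretation. For
$X \in \Lat_p$, let $M[X]$ be $M$ with $M_p$ replaced by $X$, and put
\[
F_p(X) = \{ (w,p\,\vec t\,) \mid w \frc_{M[X]} B\,p\,\vec t\, \}.
\]

\begin{lemma}
\label{lem:operator}
$F_p$ is a monotone map from $\Lat_p$ to $\Lat_p$. It depends only on
the sets $M_q$ with $\lvl(q) < \lvl(p)$.
\end{lemma}
\begin{proof}
The set $F_p(X)$ is persistent by Lemmas~\ref{lem:forcing}(1)
and~\ref{lem:syntax}(4). If $p\,\vec t$ is available at $w$, then so
is $B\,p\,\vec t$ by Lemma~\ref{lem:avail}(2), and
Lemma~\ref{lem:bounds}(b) gives $(w,p\,\vec t\,) \in F_p(X)$. If
$(w,p\,\vec t\,) \in F_p(X)$, then $w \vdash B\,p\,\vec t$ by
Lemma~\ref{lem:bounds}(a), and $\defR$ gives $w \vdash p\,\vec t$.
Thus $F_p(X) \in \Lat_p$.

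Now let $X \subseteq Y$ in $\Lat_p$, and let $N$ agree with $M$ below
$\lvl(p)$. By Lemma~\ref{lem:forcing}(2,3), $w \frc_{M[X]} p\,\vec t$
implies $w \frc_{N[Y]} p\,\vec t$. Both remaining claims follow from
Lemma~\ref{lem:replace} with $R = S = p$.
\end{proof}

The Knaster--Tarski theorem \cite{tarski55} states that a monotone map
$F$ on a complete lattice has a least fixed point, which lies below
every $X$ with $F(X) \leq X$, and a greatest fixed point, which lies
above every $X$ with $X \leq F(X)$. Lemma~\ref{lem:operator} therefore
allows the following recursion on levels.

\begin{definition}
In the \emph{canonical interpretation} $M$, the set $M_p$ is the least
element of $\Lat_p$ if $p$ has no clause, the greatest fixed point of
$F_p$ in $\Lat_p$ if $p$ is co-inductive, and the least fixed point of
$F_p$ in $\Lat_p$ otherwise.
\end{definition}

From here on, forcing and validity refer to the canonical
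interpretation unless another is shown. In the next lemma $S$ may
mention any predicates, including $p$ and those of higher level. This
causes no circularity, since $M$ is now fully defined and
Lemma~\ref{lem:bounds} applies to every formula.

\begin{lemma}
\label{lem:fixed}
Let $p$ be a defined predicate and let $S$ be a pure term of the same
type.
\begin{enumerate}
\item $w \frc p\,\vec t$ if and only if $w \frc B\,p\,\vec t$.
\item If $p$ is inductive and $\vec x : B\,S\,\vec x \lra S\,\vec x$
is valid, then $w \frc p\,\vec t$ implies $w \frc S\,\vec t$.
\item If $p$ is co-inductive and $\vec x : S\,\vec x \lra B\,S\,\vec x$
is valid, then $w \frc S\,\vec t$ implies $w \frc p\,\vec t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $M_p = F_p(M_p)$, we have $w \sfrc p\,\vec t$ if and only if
$w \frc B\,p\,\vec t$, for all $w$ and $\vec t$. Now apply
Lemmas~\ref{lem:forcing}(2,3) and~\ref{lem:syntax}(4).

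For the other two parts, let
$Z = \{(w,p\,\vec t\,) \mid w \frc S\,\vec t\,\}$. This set is
persistent by Lemmas~\ref{lem:forcing}(1) and~\ref{lem:syntax}(4). In
each part the sequent assumed valid has a cut-free proof by
Corollary~\ref{cor:complete}, and its validity can be used at any
world with the substitution $\{\vec t/\vec x\}$.

(2) Let $X = M_p \cap Z$. If $p\,\vec t$ is available at $w$, then
$S\,\vec t$ is available by Lemma~\ref{lem:avail}(3), and so it is
forced by Lemma~\ref{lem:bounds}(b). Hence $X \in \Lat_p$. Since
$X \subseteq Z$, Lemmas~\ref{lem:forcing}(3) and~\ref{lem:syntax}(4)
show that, for all $w$ and $\vec t$,
\begin{equation}
\label{eq:ind}
w \frc_{M[X]} p\,\vec t \quad\text{implies}\quad w \frc S\,\vec t .
\end{equation}
If $(w,p\,\vec t\,) \in F_p(X)$, then $w \frc B\,S\,\vec t$ by
\eqref{eq:ind} and Lemma~\ref{lem:replace}, and $w \frc S\,\vec t$ by
validity. So $F_p(X) \subseteq Z$. Also
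$F_p(X) \subseteq F_p(M_p) = M_p$, and thus $F_p(X) \subseteq X$. As
$M_p$ is the least fixed point, $X = M_p$. Then $M[X] = M$, and
\eqref{eq:ind} is the claim.

(3) Let $X = M_p \cup Z$. If $w \frc S\,\vec t$, then
$w \vdash S\,\vec t$ by Lemma~\ref{lem:bounds}(a), and so
$w \vdash p\,\vec t$ by $\CIR$. Hence $X \in \Lat_p$. Since
$Z \subseteq X$, Lemma~\ref{lem:forcing}(2) shows that, for all $w$
and $\vec t$,
\begin{equation}
\label{eq:coind}
w \frc S\,\vec t \quad\text{implies}\quad w \frc_{M[X]} p\,\vec t .
\end{equation}
If $(w,p\,\vec t\,) \in Z$, then $w \frc B\,S\,\vec t$ by validity,
and $w \frc_{M[X]} B\,p\,\vec t$ by \eqref{eq:coind} and
Lemma~\ref{lem:replace}. So $Z \subseteq F_p(X)$. Also
$M_p = F_p(M_p) \subseteq F_p(X)$, and thus $X \subseteq F_p(X)$. As
$M_p$ is the greatest fixed point, $X = M_p$. Then $M[X] = M$, and
\eqref{eq:coind} is the claim.
\end{proof}

\section{Cut-Elimination and Consistency}
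\label{sec:cut}

It remains to check that the rules preserve validity. This is the only
place where we use induction on derivations.

\begin{lemma}
\label{lem:sound}
Every sequent that is provable in \logic, with or without $\cut$, is
valid.
\end{lemma}
\begin{proof}
Consider a rule with valid premises and conclusion
$\Sigma : \Gamma \lra C$. Given $v$ and $\theta : \Sigma \to \Sigma_v$
with $v \frc \Gamma\theta$, we must show that $v \frc C\theta$. By
Lemma~\ref{lem:forcing}(2) it is enough to show that
$v \sfrc C\theta$, when that is more convenient.

For a left rule with principal formula $E$ we may assume that
$v \sfrc E\theta$. Indeed, suppose that this special case has been
proved, and let $v$ and $\theta$ be arbitrary. For each
$\rho : v \to u$ with $u \sfrc E\theta\rho$, persistence gives
$u \frc \Gamma\theta\rho$, so the special case gives
$u \frc C\theta\rho$. As $v \frc E\theta$, Lemma~\ref{lem:forcing}(3)
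yields $v \frc C\theta$. We now go through the rules.
\begin{itemize}
\item $id$, $\cL$, $\cut$. For $id$, if $A \approx A'$ then $A\theta$
and $A'\theta$ have the same values. The case of $\cL$ is immediate.
For a cut on $A$, the first premise gives $v \frc A\theta$, and the
second then gives $v \frc C\theta$.

\item $\top\Rr$, $\bot\Lr$. Every world strongly forces $\top$, and
none strongly forces $\bot$.

\item ${\land}\Rr$, ${\lor}\Rr$, $\nabla\Rr$, $\exists\Rr$. Use the
premises at $v$ and $\theta$. By Lemma~\ref{lem:syntax}(1,2), the
formulas obtained are, up to $\approx$, the components that the clause
for $v \sfrc C\theta$ requires to be forced.

\item ${\land}\Lr$, ${\lor}\Lr$, $\nabla\Lr$, $\forall\Lr$. Use the
clause for $v \sfrc E\theta$, with the extension $\epsilon$ in the
case of $\forall$. By Lemma~\ref{lem:syntax}(1,2) it gives
$v \frc D\theta$, where $D$ is the new hypothesis of some premise.
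That premise gives $v \frc C\theta$.

\item ${\supset}\Lr$, with $E = A \supset D$. The first premise gives
$v \frc A\theta$. The clause for $\supset$ gives $v \frc D\theta$, and
the second premise applies.

\item ${\supset}\Rr$, with $C = A \supset D$. Let $\rho : v \to u$ and
$u \frc A\theta\rho$. By persistence $u \frc \Gamma\theta\rho$, so the
premise, used at $u$ and $\theta\rho$, gives $u \frc D\theta\rho$.

\item $\forall\Rr$, with $C = \forall x.A$. Let $\rho : v \to u$, let
$\forall x.A'$ be a value of $C\theta\rho$, and let $t$ be over $u$.
Lemma~\ref{lem:syntax}(3), applied to $\theta\rho$ and $t$, provides
$\sigma : \Sigma,h \to \Sigma_u$. We have $u \frc \Gamma\sigma$ by
persistence, so the premise, used at $u$ and $\sigma$, gives
$u \frc A'[t/x]$.

\item $\exists\Lr$, with $E = \exists x.A$. We have $v \frc A'[t/x]$
for a value $\exists x.A'$ of $E\theta$ and some $t$ over $v$.
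Lemma~\ref{lem:syntax}(3) provides $\sigma : \Sigma,h \to \Sigma_v$
under which $v$ forces all hypotheses of the premise. Hence
$v \frc C\sigma$, and $C\sigma \approx C\theta$.

\item ${\unrhd}\Rr$. Use Lemma~\ref{lem:syntax}(5).

\item ${\unrhd}\Lr$, with $\Gamma = \Gamma',E$. Since
$v \sfrc E\theta$, the nominal abstraction $E\theta$ holds. So
$\Sigma\theta : \Gamma'\theta \lra C\theta$ is one of the premises.
Use it at $v$ and $\epsilon : \Sigma\theta \to \Sigma_v$.

\item $\defL$, $\defR$, $\IL$, $\CIR$. Let $p\,\vec r$ be a value of
$(p\,\vec t\,)\theta$. By Lemma~\ref{lem:syntax}(4), $B\,p\,\vec r$
and $S\,\vec r$ are values of $(B\,p\,\vec t\,)\theta$ and
$(S\,\vec t\,)\theta$. The cases of $\defL$ and $\defR$ now follow
from Lemma~\ref{lem:fixed}(1). For $\IL$, the first premise and
Lemma~\ref{lem:fixed}(2) give $v \frc S\,\vec r$, and the second
premise applies. For $\CIR$, the first premise gives
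$v \frc S\,\vec r$, and the second premise and
Lemma~\ref{lem:fixed}(3) give $v \frc p\,\vec r$. \qedhere
\end{itemize}
\end{proof}

\begin{theorem}
\label{thm:cut}
Every sequent that is provable in \logic has a proof that does not use
$\cut$.
\end{theorem}
\begin{proof}
Such a sequent is valid by Lemma~\ref{lem:sound}, and so it has a
cut-free proof by Corollary~\ref{cor:complete}.
\end{proof}

\begin{corollary}
The sequent $\cdot : \cdot \lra \bot$ is not provable, so \logic is
consistent.
\end{corollary}
\begin{proof}
No rule other than $\cut$ has this sequent as its conclusion.
\end{proof}

The earlier proof begins by showing that weakening, permutation and
substitution preserve provability. Here these facts, without the
bounds on heights, come out at the end.

\begin{corollary}
If $w \lra C$ is provable and $\theta : w \to v$, then
$v \vdash C\theta$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:bounds}(b), $v \frc A\theta$ for each hypothesis $A$
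of $w$. Now use Lemmas~\ref{lem:sound} and~\ref{lem:bounds}(a).
\end{proof}

\section{Related Work}
\label{sec:related}

We group earlier work by method: proofs that reduce cuts, and proofs
that pass through a model.

\subsection{Proofs Based on Reducibility}

Theorem~\ref{thm:cut} is due to Gacek, Miller and Nadathur
\cite{gacek09,gmn11}. Their proof, which builds on \cite{tm12}, is the
only earlier one we know for the whole of \logic. The elementary facts
in Lemmas~\ref{lem:comp} and~\ref{lem:syntax}, including the use of
$\lambda\vec c.t$ to instantiate a raised variable, are present in
their work in similar forms. More recently, Guermond and Nadathur
\cite{gn25} and Guermond \cite{guermond26} have treated logics with a
weaker stratification condition. They obtain consistency by
eliminating cuts from a ground version of the logic, and they do not
cover co-induction or nominal abstraction.

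The closest precedents for Section~\ref{sec:fixed} are the
normalization proofs of Baelde \cite{baelde12} and of Baelde and
Nadathur \cite{bn12}. These interpret least and greatest fixed points
as fixed points on reducibility candidates, in logics without $\nabla$
or nominal abstraction. Our lattice $\Lat_p$ plays the role of their
lattice of candidates. Its members are sets of sequents rather than
sets of proofs, so no reduction relation has to be defined or
analyzed.

\subsection{Proofs Based on Models}

Lemma~\ref{lem:bounds} is a form of the central lemma of Maehara
\cite{maehara91} and Okada \cite{okada02}, who also use truth values
confined between two syntactic bounds to interpret higher-order
quantifiers. In normalization by evaluation its two halves are known
as reification and reflection, and our available formulas correspond
to neutral terms. Definition~\ref{def:forcing} and
Lemma~\ref{lem:forcing} follow Ilik's continuation-passing models for
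natural deduction in minimal predicate logic \cite{ilik13}. His
universal model orders contexts by inclusion and relies on weakening
for derivations. We instead connect worlds by substitutions, as in
presheaf semantics, and we take these to be nominal capture avoiding.
With this choice the premises of ${\unrhd}\Lr$ are just extensions of
a world, and $\nabla$ needs no structure of its own.

Brotherston and Simpson \cite{bs11} prove cut-elimination for a
classical logic of inductive definitions by means of Henkin models.
Tiu and Momigliano \cite{tm12} remark that it is unclear how to adapt
such methods to $\nabla$, and they give this as a reason for their
syntactic proof. Phase semantics has since been used for explicit
induction and co-induction in propositional linear logic, by De,
Jafarrahmani and Saurin \cite{djs22} in the classical case and by
Suzuki, Grellois and Sano \cite{sgs26} in the intuitionistic case.
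These papers establish soundness and cut-free completeness for a class
of models, and the latter also proves inversion and functoriality
lemmas for derivations. Their logics have no quantifiers, equality or
names. Since we seek only cut-elimination, we can build the syntactic
bounds into a single model. As a result, Lemma~\ref{lem:bounds} has no
case for fixed points and is already at hand when soundness is proved.

\section{Conclusion and Future Work}
\label{sec:conclusion}

We have proved cut-elimination for \logic by placing a forcing
relation between availability and cut-free provability and by taking
fixed points within these bounds. The proof covers open sequents,
possibly empty types, all three kinds of clauses and arbitrary
invariants. Since it uses stratification only through (S), it also
covers clauses such as $p \mueq (p \supset q) \supset q$, with $q$ of
lower level, which the level conditions of \logic exclude.

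Like the theorem in \cite{gacek09}, our result concerns provability.
It does not show that a particular system of cut reductions
terminates, and for that question the reducibility method remains the
appropriate tool. One direction for further work is to index the
lattices $\Lat_p$ by arguments as well as by predicates, in the hope
of treating the weaker stratification conditions of
\cite{gn25,guermond26} together with co-induction and nominal
abstraction. Another is to mechanize the proof, which should be helped
by the absence of operations on infinitely branching derivations.

\end{document}
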